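# A short proof that weak abelian borders force weak abelian periodicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Charlier, Harju, Puzynina and Zamboni proved that if all long factors of an infinite word are weakly abelian bordered, then the word is bounded weakly abelian periodic, its graph lies in a cylinder with rational axis, and the graph meets every tangential line with bounded gaps. We prove the full theorem, for all alphabets at once, from one short induction and one extremal choice. The proof uses no outside results and gives optimal constants. Separately, we answer both open questions of their paper in the negative.

## 1. The theorem

Let $w=w_1w_2\cdots$ be an infinite word over an alphabet $\Sigma$ with $k$ letters, and write $w(i,j]=w_{i+1}\cdots w_j$. The *frequency* of a letter $a$ in a nonempty finite word $u$ is $\rho_a(u)=|u|_a/|u|$, where $|u|_a$ counts the occurrences of $a$.

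A word is *weakly abelian bordered* if some nonempty proper prefix and some nonempty proper suffix have the same letter frequencies. Allowing the suffix to be the whole word changes nothing: if a prefix has the frequencies of the whole word, so does its complement.

Fix linearly independent vectors $\mathbf e_a\in\mathbb Z^k$ for $a\in\Sigma$. The *graph* of $w$ is the polygonal path with vertices
$$G(n)=\mathbf e_{w_1}+\dots+\mathbf e_{w_n}\qquad(n\ge0).$$
A *cylinder* is the set of points within a fixed distance of a line, its *axis*. When the graph lies in a cylinder, we use two definitions from [2].

- A *tangential hyperplane* is a hyperplane $\{x: b\cdot x=d\}$ that is parallel to the axis, meets the graph, and satisfies $b\cdot G(n)\ge d$ for all $n$. It necessarily contains a vertex.
- A *tangential line* is a line parallel to the axis that lies in a tangential hyperplane and contains all points of the graph in that hyperplane.

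**Theorem 1.** *Let $C$ be an integer such that every factor of $w$ of length at least $C$ is weakly abelian bordered. Then:*

*(a) $w=uv_1v_2\cdots$, where the $v_t$ all have the same letter frequencies and $0<|v_t|<C$. In particular, $w$ is bounded weakly abelian periodic.*

*(b) The graph lies in a cylinder whose axis passes through two integer points.*

*(c) Every tangential hyperplane, and hence every tangential line, contains $G(n)$ for infinitely many $n$. Consecutive such $n$ differ by less than $C$.*

### Previous work

Ehrenfeucht and Silberger [3] proved that an infinite word is purely periodic if and only if all its long factors are bordered in the ordinary sense. Weak abelian periodicity and its interpretation by lattice paths were studied by Avgustinovich and Puzynina [1].

Theorem 1, stated for tangential lines and with unspecified bounds, is the main theorem of Charlier, Harju, Puzynina and Zamboni [2, Theorem 3]. Its binary case is [2, Theorem 2]; see also the survey [4]. The proof in [2] is the only one I know of. It uses six lemmas and proceeds as follows:

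1. It proves that a binary word satisfying the hypothesis is balanced, and invokes a theorem on balanced words to obtain letter frequencies.
2. It excludes irrational frequencies by a limit of nested strips and a three-case analysis.
3. It transfers these facts to larger alphabets by projections.
4. It finds a tangential line using a minimal cylinder, shows that the line is visited infinitely often, and then bounds the gaps.

### What is new

Section 2 constructs the factorization in (a) directly, by maximizing a function that takes finitely many values. Balance and rationality of the frequencies become consequences. There is no separate binary case and no case analysis.

The idea of comparing slopes of prefixes and suffixes comes from [2]. The extremal choice is in the spirit of the Lyndon-word proofs of the Ehrenfeucht–Silberger theorem (see [5] and [2, Section 5]). Encoding a rational vector as one real number by rationally independent weights is a standard device.

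Sections 3 and 4 are not needed for the proof. Section 3 shows that the bounds are optimal and adds a sharp balance estimate. Section 4 answers Questions 1 and 2 of [2], for which I know of no earlier solution.

## 2. The proof

Single letters have no border, so $C\ge2$. Given $b\in\mathbb R^k$, put $h(n)=b\cdot G(n)$, and define the *slope* of $w(i,j]$ by
$$\sigma(i,j)=\frac{h(j)-h(i)}{j-i}=\sum_{a\in\Sigma}\rho_a\big(w(i,j]\big)\,(b\cdot\mathbf e_a).\tag{1}$$
Factors with equal frequencies have equal slopes. Let
$$m(i)=\min_{i<j<i+C}\sigma(i,j),$$
and let $i^+$ be an index $j$ attaining this minimum. Thus $0<i^+-i<C$.

**Lemma.** *For every $b$ and all $j>i\ge 0$, we have $\sigma(i,j)\ge m(i)$.*

*Proof.* Induct on $j$. For $j<i+C$ this is the definition of $m(i)$. Otherwise $w(i,j]$ is weakly abelian bordered, so $\sigma(s,j)=\sigma(i,p)$ for some $p,s$ strictly between $i$ and $j$. Now $\sigma(i,j)$ is a weighted average of $\sigma(i,s)$ and $\sigma(s,j)=\sigma(i,p)$. Both are at least $m(i)$ by induction. ∎

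**Proof of Theorem 1.**

(a) Since the $\mathbf e_a$ form a basis of $\mathbb R^k$, we can choose $b$ so that the numbers $b\cdot\mathbf e_a$ are linearly independent over $\mathbb Q$. By (1), factors with equal slopes then have equal frequencies.

The value $m(i)$ depends only on the $C-1$ letters after position $i$, so $m$ attains a maximum $\alpha=m(n_0)$. By the Lemma,
$$D(n):=h(n)-h(n_0)-\alpha(n-n_0)\ge0\qquad\text{for all }n\ge n_0.$$
On the other hand, $D(i^+)\le D(i)$ for every $i$, because $\sigma(i,i^+)=m(i)\le\alpha$. As $D(n_0)=0$, it follows that $D$ vanishes along the whole sequence defined by $n_t=n_{t-1}^+$. Thus the blocks $v_t=w(n_{t-1},n_t]$ all have slope $\alpha$, and hence the same frequencies. Each has length less than $C$.

(b) By (a), the vectors $G(n_t)-G(n_{t-1})$ are all parallel. So every $G(n_t)$ lies on the line through the distinct integer points $G(n_0)$ and $G(n_1)$. Every point of the graph is within $\max(n_0,C)$ steps of some $G(n_t)$, and therefore within bounded distance of this line.

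(c) Let $\{x:b\cdot x=d\}$ be a tangential hyperplane, and now define $h$, $m$ and $i^+$ using this $b$. Since $b$ is orthogonal to the axis, $h$ is bounded. Letting $j\to\infty$ in the Lemma gives $m(i)\le0$. Hence
$$d\le h(i^+)\le h(i)\qquad\text{for every }i.$$
The hyperplane contains some vertex, and whenever it contains $G(i)$ it also contains $G(i^+)$. ∎

The binary statement [2, Theorem 2] says that the graph lies between two rational lines and meets each with bounded gaps. To obtain it, take a nonzero integer vector $b$ orthogonal to the axis. Then $h$ is bounded and integer-valued, so it attains its minimum and maximum. These define the two lines, and (c) applies to both.

## 3. Optimal constants

By (a), each letter $a$ has a limiting frequency $\rho_a=\rho_a(v_1)$ in $w$. These frequencies have a common denominator less than $C$.

**Corollary 2.** *Under the hypothesis of Theorem 1, every factor $x$ of $w$ and every letter $a$ satisfy*
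$$\big|\,|x|_a-\rho_a|x|\,\big|\le\rho_a(1-\rho_a)(C-1).$$

*Proof.* Choose $b$ so that $h(n)=|w(0,n]|_a-\rho_an$. By (a), $h$ takes finitely many values. The proof of (c), applied to $h$ and $-h$, shows that its minimum and maximum both recur with gaps less than $C$.

So the maximum is attained between two minima at distance $\ell\le C-1$. The factor between them contains exactly $\rho_a\ell$ letters $a$. Each raises $h$ by $1-\rho_a$, and no other letter raises $h$. Hence $\max h-\min h\le\rho_a(1-\rho_a)\ell$. ∎

For $p,q\ge1$, the word $(0^p1^q)^\omega$ satisfies the hypothesis with $C=p+q+1$, since a factor longer than the period has an ordinary border. Its factor $1^q$ gives equality in Corollary 2. If $\gcd(p,q)=1$, any factor with the limiting frequencies has length divisible by $C-1$. So the bounds in (a) and (c) are also optimal.

## 4. The two open questions

### The converse is false

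Question 2 of [2] asks whether the conclusions of the theorem imply that all long factors are weakly abelian bordered. They do not, even over two letters.

**Proposition 3.** *Let $v=10111\,(001)^8\,000$ and $w=100\,v^\omega$. Then $w$ satisfies (a)–(c) with $C=33$, but none of its prefixes $100\,v^n$ is weakly abelian bordered.*

*Proof.* Put $f(x)=5|x|_1-3|x|_0$ and $g(x)=2|x|_1+|x|_0$. The table gives their values on successive prefixes of $w$. The last three rows describe one copy of $v$ and repeat forever.

| letters read | $f$ | $g \bmod 4$ |
|---|---|---|
| initial $100$ | $5,\ 2,\ -1$ | $2,3,0$ |
| $10111$ | $4,\ 1,\ 6,\ 11,\ 16$ | $2,3,1,3,1$ |
| $r$-th copy of $001$, $1\le r\le8$ | $14-r,\ 11-r,\ 16-r$ | $2,3,1$ |
| $000$ | $5,\ 2,\ -1$ | $2,3,0$ |

The word is ultimately periodic with period $32$. Its two tangential lines correspond to $f=-1$ and $f=16$, and each is met once per period. So (a)–(c) hold.

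The table also shows that nonempty prefixes are of two kinds. The words $100\,v^n$ have $f=-1$ and $4\mid g$. All others have $f>0$ and $4\nmid g$.

Suppose that $100\,v^n=qs$, with $q$ and $s$ nonempty, and that $s$ has the same frequencies as a nonempty prefix $p$. Then the letter counts of $s$ are $\lambda$ times those of $p$, for some $\lambda>0$. Since
$$\lambda f(p)=f(s)=-1-f(q)\le0,$$
the prefix $p$ is of the first kind. Thus $\lambda=-f(s)$ is an integer, and $4$ divides $g(s)=\lambda g(p)$. Then $4\mid g(q)$, so $f(q)=-1$. This gives $\lambda=0$, a contradiction. ∎

### The abelian analogue is false

Two words are *abelian equivalent* if they have the same letter counts. A word is *abelian bordered* if a nonempty proper prefix is abelian equivalent to a suffix. An infinite word is *abelian periodic* if some suffix of it is a product of abelian equivalent blocks. Question 1 of [2] asks whether a word whose long factors are all abelian bordered must be abelian periodic.

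**Proposition 4.** *There is a uniformly recurrent binary word that is not abelian periodic, although all its factors of length at least $85$ are abelian bordered.*

*Proof.* The *height* of a binary word $x$ is $|x|_1-|x|_0$. The word
$$z=(10)^2\,111000\,(10)^2\,111\,(01)^4\,000$$
has length $28$ and height $0$. Let $H(n)$ be the height of the length-$n$ prefix of $z^\omega$, extended to a $28$-periodic function on $\mathbb Z$. It takes values in $\{0,1,2,3\}$. It equals $0$ on $A=\{0,2,4,10,12,14\}$ and $3$ on $B=\{7,17,19,21,23,25\}$. We have
$$A+A=\{0,2,\dots,28\},\qquad B+B\supseteq\{24,26,\dots,50\},$$
so each sumset covers all even residues modulo $28$.

*Claim.* For all $x,y\in\mathbb Z$, the $28$-periodic function $F(\ell)=H(x+\ell)+H(y-\ell)$ takes every value in $\{0,\dots,6\}$ that has the parity of $x+y$.

If $x+y$ is even, the sumset property shows that $F$ takes the values $0$ and $6$. If $x+y$ is odd, apply this to $x$ and $y-1$. Since $H=1$ next to $A$ and $H=2$ next to $B$, the function $F$ takes the values $1$ and $5$. In both cases $F$ changes by $0$ or $\pm2$ at each step, and the Claim follows.

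*The word.* Define
$$z_0=z^3,\qquad z_n=(z_{n-1}^{\,n}\,10)^n\,z_{n-1},\qquad w=\lim_{n\to\infty} z_n.$$
For every $n$, the word $w$ is a product of copies of $z_n$ and $z_n10$. So every factor recurs with bounded gaps; that is, $w$ is uniformly recurrent.

In particular, $w$ is a product of the blocks $z^3$ and $z^310$, both of which are prefixes of $z^\omega$ of height $0$. Let $h(n)$ be the height of $w(0,n]$. The blocks partition the nonnegative integers into intervals of length $84$ or $86$. Each interval starts at an even integer $t$, and $h(n)=H(n-t)$ on it.

*Borders.* Let $j-i\ge85$. As $\ell$ runs from $1$ to $84$, each of $i+\ell$ and $j-\ell$ changes interval at most once. So neither changes interval within at least one of the ranges $[1,28]$, $[29,56]$, $[57,84]$. On that range, $h(i+\ell)+h(j-\ell)$ agrees with a function $F$ from the Claim, with $x+y\equiv i+j\pmod 2$.

The number $h(i)+h(j)$ lies in $\{0,\dots,6\}$ and has the parity of $i+j$. So some $\ell$ in the range satisfies
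$$h(i+\ell)+h(j-\ell)=h(i)+h(j).$$
Thus the prefix and suffix of $w(i,j]$ of length $\ell$ have equal heights, and so are abelian equivalent.

*No abelian period.* Suppose that $w$ is abelian periodic. Since $h$ is bounded, the abelian equivalent blocks have height $0$. So $h$ is constant on a progression $r,r+d,r+2d,\dots$. Replacing $d$ by a multiple, assume that $d$ is even and $d>r$.

The prefix $z_d$ shows that an interval starts at each of the integers
$$t_s=s\,(d\,|z_{d-1}|+2),\qquad 1\le s\le d.$$
These exceed $r$ and cover all even residues modulo $d$. So for each $e\in\{0,\dots,27\}$ with the parity of $r$, some $t_s+e$ lies in the progression, and $H(e)=h(t_s+e)=h(r)$. Thus $H$ is constant on one parity class. This is false, since $H(4)\ne H(6)$ and $H(5)\ne H(7)$. ∎
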